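\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}

\title{Weak-type Sobolev spaces and the Loewner property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a connected Ahlfors $Q$-regular compact space. Bonk and Saksman proved that their weak-type space $A^Q(Z)$ is the Haj\l asz--Sobolev space if $Z$ supports a $Q$-Poincar\'e inequality, $Q>1$. We prove the converse, and show that $A^Q(Z)$ contains $\ell^\infty$ whenever the inequality fails. For any $p>1$, the space $Z$ has the combinatorial $p$-Loewner property if and only if $A^p(Z)$ is separable and has cut-off functions of uniformly bounded norm. In that case $A^p(Z)$ is the Korevaar--Schoen space. This applies to the Sierpi\'nski carpet.
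\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z=(Z,d,\mu)$ is an Ahlfors $Q$-regular compact metric measure space of diameter $1$. It is assumed to be connected, except in Remark~\ref{rem:disc}. Bonk and Saksman \cite{BS} attached to $Z$ a scale of spaces $\dot A^p(Z)$, $p>1$, and identified $\dot A^Q(Z)$ in the presence of a Poincar\'e inequality. They left open how their spaces are related to other Sobolev spaces in general. This question is the subject of the present paper. We begin with the definitions.

For $n\in\N$ fix a maximal $2^{-n}$-separated subset of $Z$, and let $V_n$ be the family of balls of radius $2^{1-n}$ centered at its points. Put $V_0=\{Z\}$. The \emph{hyperbolic filling} is the graph on the disjoint union $V$ of the sets $V_n$ in which intersecting balls on equal or consecutive levels are neighbors. Write $f_B$ for the mean of $f$ over $B$. A function $f\in L^1(Z)$ belongs to $\dot A^p(Z)$ if the differences $f_B-f_{B'}$, indexed by the edges $BB'$, form a sequence in $\ell^{p,\infty}$. The norm of this sequence is $\|f\|_{\dot A^p}$, and $A^p(Z)=\dot A^p(Z)/\R$ is a Banach space.

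We compare $\dot A^p(Z)$ with two other spaces. The \emph{Haj\l asz space} $\dot M^{\alpha,p}(Z)$ consists of those $f\in L^1(Z)$ that satisfy
\begin{equation}\label{eq:haj}
|f(x)-f(y)|\le d(x,y)^\alpha(G(x)+G(y))
\end{equation}
outside a null set, for some $G\in L^p(Z)$. The \emph{Korevaar--Schoen space} $\dot K^p(Z)$, also known as the Besov space $\dot B^{Q/p}_{p,\infty}(Z)$, is defined by the condition $\sup_{r>0}I_r(f)<\infty$, where
\[
I_r(f)=r^{-2Q}\iint_{d(x,y)<r}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y).
\]
One always has $\dot M^{Q/p,p}(Z)\subset\dot A^p(Z)$ \cite[Proposition~5.3]{BS}. By \cite[Theorem~1.4]{BS} this is an equality if $p=Q>1$ and $Z$ supports a \emph{$Q$-Poincar\'e inequality}. In our setting the latter means that
\[
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le C\Big(\int_{\Lambda B}(\Lip f)^Q\,d\mu\Big)^{1/Q}
\]
for all balls $B$ and Lipschitz functions $f$, where $\Lip f$ is the pointwise upper Lipschitz constant. Our first result shows that this hypothesis is also necessary.

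\begin{theorem}\label{thm:Q}
If $Q>1$, then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $Z$ supports a $Q$-Poincar\'e inequality;
\item[(ii)] $\dot A^Q(Z)=\dot M^{1,Q}(Z)$;
\item[(iii)] $\dot A^Q(Z)=\dot K^Q(Z)$;
\item[(iv)] $A^Q(Z)$ is reflexive;
\item[(v)] $A^Q(Z)$ is separable;
\item[(vi)] $A^Q(Z)$ has no subspace isomorphic to $\ell^\infty$.
\end{itemize}
\end{theorem}

Spaces that satisfy (i) are called \emph{Loewner spaces}. So the Loewner property can be read off from the isomorphism type of the Banach space $A^Q(Z)$.

For other exponents the place of (i) is taken by the \emph{combinatorial $p$-Loewner property} studied by Bourdon and Kleiner \cite{BK}; we recall it in Section~\ref{s:mod}. The Sierpi\'nski carpet and the Menger sponge have this property, with $p$ equal to their Ahlfors regular conformal dimension \cite{BK}.

\begin{definition}
A \emph{cut-off function} for a ball $B$ is a measurable function $\phi\colon Z\to[0,1]$ with $\phi=1$ on $B$ and $\phi=0$ outside $2B$. A semi-normed function space \emph{has cut-offs} if it contains a bounded family consisting of one cut-off function for each ball.
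\end{definition}

For $p\ge Q$ the space $\dot A^p(Z)$ always has cut-offs, since the usual Lipschitz ones are bounded in $\dot M^{1,Q}(Z)$.

\begin{theorem}\label{thm:p}
Let $p>1$.
\begin{itemize}
\item[(a)] If $Z$ has the combinatorial $p$-Loewner property, then $\dot A^p(Z)=\dot K^p(Z)$ with comparable semi-norms. Moreover, $\dot A^p(Z)$ has cut-offs, and $A^p(Z)$ is reflexive and separable.
\item[(b)] Suppose that $\dot A^p(Z)$ has cut-offs and that $Z$ does not have the combinatorial $p$-Loewner property. Then $A^p(Z)$ has a subspace isomorphic to $\ell^\infty$, and $\dot A^p(Z)$ is different from both $\dot M^{Q/p,p}(Z)$ and $\dot K^p(Z)$.
\end{itemize}
\end{theorem}

Part (a) cannot be deduced from \cite[Theorem~1.4]{BS} by a change of metric, because there are combinatorially Loewner spaces that are not quasisymmetric to any Loewner space \cite{AE1,AE2}. On the carpet, (a) identifies $\dot A^p(Z)$ with the Sobolev space of Murugan and Shimizu \cite{MS} at the conformal dimension, since they show that their space is the Korevaar--Schoen space. The assumption on cut-offs in (b) cannot be dropped: if $Z$ is a three-dimensional cube, then $A^2(Z)=\{0\}$ by \cite[Proposition~5.5]{BS}.

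Under self-similarity a qualitative assumption is enough. Say that $\dot A^p(Z)$ \emph{separates points} if for any $x\ne y$ it contains a function that equals $1$ near $x$ and $0$ near $y$. As in \cite{BK}, call $Z$ \emph{approximately self-similar} if, for some $L_0\ge1$, every ball of radius $r\le1$ with the metric $d/r$ is $L_0$-bi-Lipschitz equivalent to an open subset of $Z$. Boundaries of hyperbolic groups with visual metrics are examples.

\begin{corollary}\label{cor:self}
An approximately self-similar space $Z$ has the combinatorial $p$-Loewner property if and only if $A^p(Z)$ is separable and $\dot A^p(Z)$ separates points.
\end{corollary}

For quasiconvex spaces we can decide for every exponent whether $\dot A^p(Z)$ is a Haj\l asz space.

\begin{theorem}\label{thm:haj}
Let $p>1$, and suppose that $Z$ is quasiconvex or that $p\ge Q$. Then $\dot A^p(Z)=\dot M^{Q/p,p}(Z)$ if and only if either $\dot A^p(Z)$ consists of constants, or $p=Q$ and $Z$ supports a $Q$-Poincar\'e inequality.
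\end{theorem}

Snowflaked Loewner spaces show that some assumption is needed when $p<Q$. For $p<Q$ and $Z$ not quasiconvex we obtain only the necessary condition in Theorem~\ref{thm:p}~(b).

Theorem~1.4 of \cite{BS} has been extended in several directions. Following work of Frank \cite{Fr} in $\R^n$, Hyt\"onen and Korte \cite{HK} characterized $\dot M^{1,p}$ by a weak-type condition on mean oscillations in every complete doubling space with a $p$-Poincar\'e inequality. Further characterizations are due to Hyt\"onen, Yang, Yuan, and Zhao \cite{HYYZ}. These results all assume a Poincar\'e inequality. Lindquist \cite{Li1,Li2} related weak-type capacities on hyperbolic fillings to modulus and to the conformal dimension. Eriksson-Bique \cite{Er} has pointed out that the connection between constructions such as that of \cite{BS} and self-similar $p$-energies had not been studied. Recently Baudoin, Pinamonti, and Yang \cite{BPY} investigated macroscopic Poincar\'e inequalities and weak-type characterizations of $p$-energy forms. We have not compared their theorems with Theorem~\ref{thm:p}~(a) in detail, and there may be overlap with that part. We know of no earlier result in the converse direction.

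Section~\ref{s:seq} contains a gliding hump lemma, and Section~\ref{s:osc} restates the definitions in terms of mean oscillations. In Section~\ref{s:PI} we derive the weak-type bound from a macroscopic Poincar\'e inequality. Energy measures may be singular here, so we replace the maximal function argument of \cite{BS} by a count of the balls in which the energy is not concentrated near one point. Section~\ref{s:fail} describes what happens when the inequality fails. Theorem~\ref{thm:p} and Corollary~\ref{cor:self} are proved in Section~\ref{s:mod}, and Theorems~\ref{thm:Q} and~\ref{thm:haj} in Section~\ref{s:sob}.

\section{Sequence spaces}\label{s:seq}

Fix $p>1$. Constants implicit in $\lesssim$ and $\simeq$ may depend on $p$, on $Z$, and on the constants in the hypotheses. For $s\colon V\to\R$ we use the norm
\[
\|s\|_{p,\infty}=\sup\Big\{(\#F)^{1/p-1}\sum_{B\in F}|s(B)|:\ F\subset V \text{ finite and non-empty}\Big\}.
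\]
It is monotone in $|s|$ and dominates $\|s\|_\infty$. By \cite[Lemma~2.1]{BS},
\[
\sup_{\lambda>0}\lambda^p\#\{|s|>\lambda\}\le\|s\|_{p,\infty}^p\lesssim\sup_{\lambda>0}\lambda^p\#\{|s|>\lambda\},
\]
and for finite non-empty $F$,
\begin{equation}\label{eq:log}
\sum_{B\in F}|s(B)|^p\lesssim(1+\log\#F)\,\|s\chi_F\|_{p,\infty}^p.
\end{equation}
If at most $k$ of the functions $s_i$ are non-zero at any one point, then $\{|\sum_i s_i|>\lambda\}\subset\bigcup_i\{|s_i|>\lambda/k\}$. Hence
\begin{equation}\label{eq:overlap}
\Big\|\sum_is_i\Big\|_{p,\infty}^p\le C(k,p)\sum_i\|s_i\|_{p,\infty}^p.
\end{equation}
The same inequality holds for the $\ell^p$-norm. We measure the size of $s$ at infinity by the semi-norm
\[
\omega(s)=\inf\{\|s\chi_{V\setminus F}\|_{p,\infty}:\ F\subset V\text{ finite}\}.
\]

\begin{lemma}\label{lem:hump}
Let $s_i\ge0$ satisfy $\|s_i\|_{p,\infty}=1$, $\|s_i\|_\infty\to0$, and $\omega(s_i)\to0$. After passing to a subsequence, we have $\sum_is_i\in\ell^{p,\infty}$, and there are pairwise disjoint finite sets $F_i\subset\{s_i>0\}$ with
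\[
\sum_i\|s_i\chi_{V\setminus F_i}\|_{p,\infty}\le1/8.
\]
\end{lemma}

\begin{proof}
Put $\theta_i=2^{-i-4}$ and $W_0=\emptyset$. Given a finite set $W_{i-1}$, choose the $i$th term of the subsequence so that $\omega(s_i)<\theta_i$ and $(\#W_{i-1})^{1/p}\|s_i\|_\infty\le\theta_i$. Then choose a finite set $W_i\supset W_{i-1}$ with $\|s_i\chi_{V\setminus W_i}\|_{p,\infty}\le\theta_i$. The set $F_i=(W_i\setminus W_{i-1})\cap\{s_i>0\}$ satisfies $\|s_i\chi_{V\setminus F_i}\|_{p,\infty}\le2\theta_i$.

It remains to show that $t=\sum_is_i\chi_{F_i}$ lies in $\ell^{p,\infty}$. Suppose that $\{t>\lambda\}$ is non-empty, and let $i$ be the largest index with $\|s_i\|_\infty>\lambda$. Then $\#W_{i-1}\le\lambda^{-p}$, and so
\[
\#\{t>\lambda\}\le\#W_{i-1}+\#\{s_i>\lambda\}\le2\lambda^{-p}.\qedhere
\]
\end{proof}

\section{Oscillations on hyperbolic fillings}\label{s:osc}

We write $|U|=\mu(U)$, and $z_B$, $r_B$ for the center and radius of a ball $B$. The vertex $Z\in V_0$ is given an arbitrary center and radius $4$. The balls $\frac12B$, $B\in V_n$, cover $Z$. Every ball of radius at most $2^{-n}$ is contained in a member of $V_n$, and a ball of radius $L2^{-n}$, $L\ge1$, meets $\lesssim L^Q$ members of $V_n$. For $f\in L^1(Z)$ let
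\[
\osc(f,U)=\frac1{|U|^2}\int_U\int_U|f(x)-f(y)|\,d\mu(x)\,d\mu(y),
\]
and define $Df\colon V\to[0,\infty)$ by $Df(B)=\osc(f,B)$. If $U'\subset U$ and $|U'|\simeq|U|$, then
\begin{equation}\label{eq:sub}
\osc(f,U')+|f_{U'}-f_U|\lesssim\osc(f,U).
\end{equation}
The functions $D(f\pm g)$, $D\max\{f,g\}$, and $D\min\{f,g\}$ are bounded by $Df+Dg$. So is $D(fg)$ if $f$ and $g$ take values in $[0,1]$. Composing $f$ with a $1$-Lipschitz function does not increase $Df$.

The \emph{energy on level $n$} is
\[
\cE_n(f;U)=\sum_{B\in V_n,\ B\cap U\ne\emptyset}Df(B)^p,\qquad \cE_n(f)=\cE_n(f;Z).
\]
By \eqref{eq:sub},
\begin{equation}\label{eq:shift}
\cE_{n+j}(f;U)\le C(j)\,\cE_n(f;U)\quad\text{for } j\in\N.
\end{equation}
We put
\[
\|f\|_A=\|Df\|_{p,\infty},\qquad \|f\|_K=\sup_n\cE_n(f)^{1/p},\qquad \omega(f)=\omega(Df).
\]

Let $f^{(n)}(x)=f_{B(x,2^{-n})}$. Then $f^{(n)}\to f$ almost everywhere, and \eqref{eq:sub} gives
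\begin{equation}\label{eq:avg}
|f^{(n)}(x)-f_B|\lesssim Df(B)\quad\text{for } B\in V_n,\ x\in\tfrac12B.
\end{equation}
It follows that
\begin{equation}\label{eq:approx}
\int_U|f-f^{(n)}|\,d\mu\lesssim\sum_{B\in V_n,\ B\cap U\ne\emptyset}|B|\,Df(B).
\end{equation}
Any two points of a connected set $\gamma$ are joined by a chain of distinct sets $\gamma\cap\frac12B$, $B\in V_n$, in which consecutive sets intersect. Hence
\begin{equation}\label{eq:curve}
\sup_{x,y\in\gamma}|f^{(n)}(x)-f^{(n)}(y)|\lesssim\sum_{B\in V_n,\ B\cap\gamma\ne\emptyset}Df(B).
\end{equation}

\begin{lemma}\label{lem:norms}
For $f\in L^1(Z)$ the following statements hold.
\begin{itemize}
\item[(i)] $\|f\|_{\dot A^p}\simeq\|f\|_A$.
\item[(ii)] $\cE_n(f)\lesssim I_{2^{2-n}}(f)$ and $\sup_rI_r(f)\simeq\|f\|_K^p$.
\item[(iii)] $\liminf_{n\to\infty}\cE_n(f)\lesssim\omega(f)^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound $\|f\|_A\lesssim\|f\|_{\dot A^p}$ is contained in \cite[Lemma~4.5]{BS}. Conversely, the two ends of an edge lie in a common ball $B\in V$ of comparable radius, and each $B$ arises from boundedly many edges. Now use \eqref{eq:sub}.

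(ii) The first inequality follows from Jensen's inequality and the bounded overlap of $V_n$. For the converse, \eqref{eq:sub} gives $\|f^{(k)}-f^{(k+1)}\|_{L^p}^p\lesssim2^{-kQ}\cE_k(f)$, whence $\|f-f^{(n)}\|_{L^p}^p\lesssim2^{-nQ}\|f\|_K^p$. If $n\ge1$, $d(x,y)<2^{-n}$, and $x\in\frac12B$ with $B\in V_{n-1}$, then $|f^{(n)}(x)-f^{(n)}(y)|\lesssim Df(B)$. Together these bounds give $I_r(f)\lesssim\|f\|_K^p$ for $r\le1/2$. Larger $r$ are covered by $\|f-f_Z\|_{L^p}\lesssim\|f\|_K$, which follows from the bound for $f-f^{(0)}$ and \eqref{eq:avg}.

(iii) Apply \eqref{eq:log} to $F=V_m\cup\dots\cup V_{2m}$, for which $\log\#F\lesssim m$, and let $m\to\infty$.
\end{proof}

From now on we use $\|\cdot\|_A$ and $\|\cdot\|_K$ as the semi-norms of $\dot A^p(Z)$ and $\dot K^p(Z)$. Modulo constants both spaces are complete, and both semi-norms control $\|f-f_Z\|_{L^1}$. So if the spaces are equal as sets, then the semi-norms are comparable by the closed graph theorem.

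To show that one of these spaces has cut-offs, it suffices to find, for some fixed $L$, a bounded family of functions equal to $1$ on $B$ and to $0$ outside $LB$. Indeed, one can cover a given ball by boundedly many smaller ones and take a maximum.

\begin{lemma}\label{lem:logcut}
Let $B$ be a ball and $N\in\N$. Let $\phi_i$ be a cut-off function for $8^iB$, and put $\eta=\frac1N\sum_{i=0}^{N-1}\phi_i$. Then $\eta=1$ on $B$ and $\eta=0$ outside $8^NB$. If $\|\phi_i\|_A\lesssim1$, then $\omega(\eta)^p\lesssim N^{1-p}$. If $\|\phi_i\|_K\lesssim1$, then $\|\eta\|_K\lesssim1$, and $\cE_n(\eta)\lesssim N^{1-p}$ whenever $2^{-n}\le r_B$.
\end{lemma}

\begin{proof}
If $D\phi_i(B')\neq0$, then $B'$ meets both $2\cdot8^iB$ and the complement of $8^iB$. If this happens for two indices, then $\diam B'>6r_B$. So the functions $D\phi_i$ have disjoint supports on the levels $n$ with $2^{-n}\le r_B$. Now apply \eqref{eq:overlap}.
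\end{proof}

We call $\eta$ a \emph{logarithmic cut-off} for $B$ with parameter $N$. The next lemma is a local form of the proof of \cite[Proposition~5.3]{BS}.

\begin{lemma}\label{lem:haj}
For $f\in L^1(Z)$ and $F\subset V$ let
\[
G_F=\sup_{B\in F}|B|^{-1/p}Df(B)\chi_B.
\]
Then $\|Df\,\chi_F\|_{p,\infty}\lesssim\|G_F\|_{L^p}$. If $f\in\dot M^{Q/p,p}(Z)$, then $G_V\in L^p(Z)$.
\end{lemma}

\begin{proof}
The number of $B\in F$ with $Df(B)>\lambda$ is the integral of $\sum|B|^{-1}\chi_B$, summed over these balls. At a point $x$ every term is at most $(G_F(x)/\lambda)^p$. The terms grow geometrically with the level, and there are boundedly many on each level. So the sum is $\lesssim(G_F(x)/\lambda)^p$. If \eqref{eq:haj} holds with $\alpha=Q/p$, then $G_V\lesssim MG\in L^p(Z)$, where $M$ is the Hardy--Littlewood maximal operator.
\end{proof}

\section{Poincar\'e inequalities and weak-type bounds}\label{s:PI}

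The following condition is a version of the macroscopic Poincar\'e inequality of \cite{HK}, with the scaling appropriate to $\dot A^p(Z)$.

\begin{definition}
The space $Z$ satisfies (P) if there are $C,\Lambda\ge1$ such that
\[
\osc(f,B)^p\le C\,\cE_n(f;\Lambda B)
\]
for all $f\in L^1(Z)$, all balls $B$, and all $n\ge0$ with $2^{-n}\le r_B$.
\end{definition}

Summing over $B\in V_m$, we see that (P) implies
\begin{equation}\label{eq:mono}
\cE_m(f)\lesssim\cE_n(f)\quad\text{for } m\le n.
\end{equation}

\begin{lemma}\label{lem:small}
Let $m_0\in\N$. If the inequality in \textup{(P)} holds for all $B\in V_m$ with $m_0\le m\le n$, then $Z$ satisfies \textup{(P)}.
\end{lemma}

\begin{proof}
By \eqref{eq:sub} it is enough to treat $B\in V_m$ with $m<m_0$ and $m\le n$. We may enlarge $\Lambda$ so that $\Lambda B=Z$. Let $k=\min\{n,m_0\}$. From \eqref{eq:approx}, and \eqref{eq:curve} with $\gamma=Z$, we get $Df(B)^p\lesssim Df(Z)^p\lesssim\cE_k(f)$, with constants depending on $m_0$. The hypothesis gives $\cE_k(f)\lesssim\cE_n(f)$.
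\end{proof}

We reduce (P) to bounded functions by means of medians, in the spirit of Str\"omberg \cite{St}. Fix $\sigma\in(0,1/2]$ such that $|B'|\ge2\sigma|B|$ whenever $B\in V_k$ and $B'\in V_{k+1}$. For $B\in V$ let $Sf(B)$ be the supremum of $b-a$ over all $a\le b$ with
\begin{equation}\label{eq:quant}
|\{f\le a\}\cap2B|\ge\sigma|B|\quad\text{and}\quad|\{f\ge b\}\cap2B|\ge\sigma|B|.
\end{equation}
For such $a<b$, the \emph{truncation}
\[
g=\min\{\max\{f-a,0\},b-a\}/(b-a)
\]
satisfies $Dg\le Df/(b-a)$.

\begin{lemma}\label{lem:median}
If $f\in L^1(Z)$, $B\in V_m$, and $n\ge m$, then
\[
Df(B)\lesssim\sum_{k=m}^{n-1}\ \sum_{B'\in V_k,\ B'\cap B\ne\emptyset}\frac{|B'|}{|B|}Sf(B')
+\big(2^{-(n-m)Q}\cE_n(f;B)\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $\med(B')$ be a median of $f$ on $B'$. If $B'\in V_k$ meets $B''\in V_{k+1}$, then $B''\subset2B'$. By the choice of $\sigma$ this gives $|\med(B')-\med(B'')|\le Sf(B')$. For $x\in B$ choose balls $B_k\in V_k$ containing $x$, with $B_m=B$. Then
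\[
|f(x)-\med(B)|\le\sum_{k=m}^{n-1}Sf(B_k)+|f(x)-\med(B_n)|.
\]
Now average over $B$. For the last term use $\int_{B'}|f-\med(B')|\,d\mu\le3|B'|\,Df(B')$ and H\"older's inequality.
\end{proof}

Call $B\in V_m$ \emph{$(\eps,\Lambda,n)$-bad} if $m\le n$ and there is a measurable $f\colon Z\to[0,1]$ that satisfies $\cE_n(f;\Lambda B)<\eps$ and \eqref{eq:quant} with $a=0$, $b=1$.

\begin{lemma}\label{lem:good}
Suppose that no ball on the levels $m,\dots,n$ is $(\eps,\Lambda,n)$-bad. Then
\[
Df(B)^p\le C(\eps,\Lambda)\,\cE_n(f;3\Lambda B)
\]
for all $B\in V_m$ and $f\in L^1(Z)$.
\end{lemma}

\begin{proof}
Truncation gives $\eps\,Sf(B')^p\le\cE_n(f;\Lambda B')$ for all $B'$ on these levels. By H\"older's inequality, the $k$th inner sum in Lemma~\ref{lem:median} is therefore at most $C(\eps,\Lambda)\,(2^{-(k-m)Q}\cE_n(f;3\Lambda B))^{1/p}$. Sum over $k$.
\end{proof}

The next lemma takes over the role of the maximal theorem. Its second half is a counting argument of the kind used for well-separated pair decompositions \cite{CK}.

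\begin{lemma}\label{lem:count}
Let $\Gamma$ be a finite Borel measure on $Z$, $\Lambda\ge1$, and $\tau\in(0,1)$. Let $\mathcal B$ be the set of all $B\in V$ such that
\[
\Gamma(\Lambda B\setminus B(x,\tau r_B))\ge1\quad\text{for every } x\in Z.
\]
Then $\#\mathcal B\le C(\Lambda,\tau)\,\Gamma(Z)$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $\Lambda$ and $\tau$. We may assume that $t=\Gamma(Z)\ge1$. Let $B\in\mathcal B$. We can cover $\Lambda B$ by boundedly many balls of radius $\tau r_B/2$, so one of the sets $U_B=\Lambda B\cap B(x,\tau r_B/2)$ has $\Gamma(U_B)\ge c>0$. The set $U_B'=\Lambda B\setminus B(x,\tau r_B)$ has $\Gamma(U'_B)\ge1$, and $\dist(U_B,U_B')\ge\tau r_B/2$.

For a finite set $P\subset Z$ let $\mathcal B(P)$ consist of those $B\in V$ for which $\Lambda B$ contains two points of $P$ at distance at least $\tau r_B/2$. Let $P$ be formed by $2\lceil t\rceil$ independent random points with law $\Gamma/t$. For each $B\in\mathcal B$, the first half of these points hits $U_B$ and the second half hits $U_B'$ with probability at least $(1-e^{-c})(1-e^{-1})$. So $\#\mathcal B$ is at most a constant times the expectation of $\#\mathcal B(P)$. It suffices to prove that $\#\mathcal B(P)\lesssim\#P$ for every $P$.

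Enumerate $P$ so that each $x_i$, $i\ge2$, is at maximal distance $\delta_i$ from $\{x_1,\dots,x_{i-1}\}$, and set $\delta_1=\infty$. The sequence $\delta_i$ is non-increasing. Given $B\in\mathcal B(P)$, let $j$ be the last index with $\delta_j\ge\tau r_B/8$. Every point of $P$ is within distance $\tau r_B/8$ of $\{x_1,\dots,x_j\}$. Hence $2\Lambda B$ contains two points $x_{i'}$ and $x_i$ with $i'<i\le j$. Then $\tau r_B/8\le\delta_i\le4\Lambda r_B$. For a given $i$, only boundedly many $B\in V$ satisfy these inequalities and $x_i\in2\Lambda B$.
\end{proof}

\begin{proposition}\label{prop:suff}
Suppose that $Z$ satisfies \textup{(P)}, and that one of the spaces $\dot A^p(Z)$ and $\dot K^p(Z)$ has cut-offs. Then
\begin{equation}\label{eq:all}
\|f\|_A^p\simeq\|f\|_K^p\simeq\liminf_{n\to\infty}\cE_n(f)\simeq\omega(f)^p
\end{equation}
for all $f\in L^1(Z)$. Moreover, $A^p(Z)$ is reflexive and separable.
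\end{proposition}

\begin{proof}
By \eqref{eq:mono} and Lemma~\ref{lem:norms}~(iii),
\[
\|f\|_K^p\lesssim\liminf_{n\to\infty}\cE_n(f)\lesssim\omega(f)^p\le\|f\|_A^p.
\]
In particular, $\dot K^p(Z)$ has cut-offs in either case. For \eqref{eq:all} we must show that $\|f\|_A^p\lesssim\liminf\cE_n(f)$, and we may assume that the right side is finite. Along a subsequence realizing the lower limit, the measures
\[
\Gamma_n=\sum_{B\in V_n}Df(B)^p\,\delta_{z_B}
\]
converge weakly to a measure $\Gamma$ with $\Gamma(Z)=\liminf\cE_n(f)$. We claim that for some $\tau\in(0,1)$ independent of $f$,
\begin{equation}\label{eq:punct}
Sf(B)^p\lesssim\Gamma(4\Lambda B\setminus B(x,\tau r_B))\quad\text{for all } B\in V,\ x\in Z.
\end{equation}

Let $a<b$ satisfy \eqref{eq:quant}, and let $g$ be the corresponding truncation. Let $\eta$ be a logarithmic cut-off for $B(x,2\tau r_B)$ with parameter $N$. We take $\tau=\tau(N)$ so small that $|\{\eta\ne0\}|\le\sigma|B|/2$. The function $h=g(1-\eta)$ takes each of the values $0$ and $1$ on a subset of $2B$ of measure at least $\sigma|B|/2$. Thus $\osc(h,2B)\gtrsim1$.

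We have $Dh\le Dg+D\eta$, and $Dh(B')=0$ if $B'\subset B(x,2\tau r_B)$. Put $Y=\overline B(z_B,3\Lambda r_B)\setminus B(x,\tau r_B)$. For large $n$, condition (P) and Lemma~\ref{lem:logcut} give
\[
1\lesssim\cE_n(h;2\Lambda B)\lesssim N^{1-p}+(b-a)^{-p}\,\Gamma_n(Y).
\]
The constants do not depend on $N$, so we can fix $N$ large enough to absorb the first term on the right. Since $Y$ is compact, $\limsup\Gamma_n(Y)\le\Gamma(Y)$ along our subsequence. This proves \eqref{eq:punct}.

Lemma~\ref{lem:count}, applied to a constant multiple of $\lambda^{-p}\Gamma$, now gives $\#\{Sf>\lambda\}\lesssim\lambda^{-p}\Gamma(Z)$. Letting $n\to\infty$ along the subsequence in Lemma~\ref{lem:median}, we also get $Df\lesssim\mathcal M(Sf)$, where
\[
\mathcal Ms(B)=\sum_{k\ge m}\ \sum_{B'\in V_k,\ 8B'\cap8B\ne\emptyset}\frac{|B'|}{|B|}|s(B')|,\qquad B\in V_m.
\]
The operator $\mathcal M$ is bounded on $\ell^{p,\infty}(V)$ by \cite[Lemma~4.3]{BS}. Hence $\|f\|_A^p\lesssim\Gamma(Z)$, and \eqref{eq:all} follows.

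For the last assertion we use uniform convexity, as in \cite{AHM}. By \eqref{eq:all} and Lemma~\ref{lem:norms}~(ii), the limit of $I_{2^{-n}}(f)^{1/p}$ along a free ultrafilter is an equivalent norm on $A^p(Z)$. It satisfies Clarkson's inequalities, because each $I_r(f)^{1/p}$ is the $L^p$-norm of a linear image of $f$. So $A^p(Z)$ is reflexive. The countably many functionals $f\mapsto f_B-f_Z$, $B\in V$, separate its elements. By reflexivity they span a dense subspace of the dual, and so $A^p(Z)$ is separable.
\end{proof}

\section{Failure of the Poincar\'e inequality}\label{s:fail}

We start with two lemmas that need no assumption on $Z$.

\begin{lemma}\label{lem:linfty}
Suppose that $\|g_i\|_A=1$, $\|Dg_i\|_\infty\to0$, and $\omega(g_i)\to0$. Then $A^p(Z)$ has a subspace isomorphic to $\ell^\infty$. After passing to a subsequence, there are $g\in\dot A^p(Z)$ and pairwise disjoint finite sets $F_i\subset\{Dg_i>0\}$ with $\|Dg\,\chi_{F_i}\|_{p,\infty}\ge7/8$ for all $i$. In particular, $\omega(g)>0$.
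\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:hump} to $s_i=Dg_i$. Let $a\in\ell^\infty$. Since $\sum_iDg_i(Z)<\infty$, the series
\[
g_a=\sum_ia_i(g_i-(g_i)_Z)
\]
converges in $L^1(Z)$. We have $Dg_a\le\|a\|_\infty\sum_is_i$, so $a\mapsto g_a$ is a bounded linear map into $A^p(Z)$. Also $Dg_a\ge|a_i|s_i-\|a\|_\infty\sum_{j\ne i}s_j$, and $F_i\subset V\setminus F_j$ for $j\ne i$. Therefore
\[
\|Dg_a\,\chi_{F_i}\|_{p,\infty}\ge|a_i|-\|a\|_\infty/8.
\]
So the map is an isomorphic embedding. For $g$ take $g_a$ with $a\equiv1$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $h_j\in\dot A^p(Z)$ satisfy $\|h_j\|_{L^1}\to0$ and $0<c\le\|Dh_j\|_\infty\le1$. After passing to a subsequence, every finite non-empty sum $H_J=\sum_{j\in J}h_j$ satisfies
\[
\|DH_J\|_\infty\le2\quad\text{and}\quad\|H_J\|_A\ge\tfrac c2(\#J)^{1/p}.
\]
If $\omega(h_j)\to0$, we can also arrange that the functions $g_i=H_{J_i}/\|H_{J_i}\|_A$ with $J_i=\{i,\dots,2i\}$ satisfy the hypotheses of Lemma~\ref{lem:linfty}.
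\end{lemma}

\begin{proof}
Each $Dh_j$ tends to $0$ at infinity, and $Dh_j\to0$ pointwise as $j\to\infty$. So we can choose a subsequence and integers $0=k_0<k_1<\dots$ such that $Dh_j\le2^{-j-2}c$ outside the levels in $[k_{j-1},k_j)$. Then $DH_J\le2$. For each $j\in J$ there is a ball $B_j$ on these levels with $Dh_j(B_j)\ge c$, and hence $DH_J(B_j)\ge c/2$. The balls $B_j$ are distinct, which gives the lower bound for $\|H_J\|_A$. For the last statement arrange in addition that $\sum_j\omega(h_j)\le1$.
\end{proof}

Failure of (P) produces functions to which Lemma~\ref{lem:sums} applies.

\begin{lemma}\label{lem:bumps}
Suppose that $\dot A^p(Z)$ has cut-offs and that \textup{(P)} fails. There is $c_0>0$ with the following property. For each $\delta>0$ there are functions $h_j\colon Z\to[0,1]$ in $\dot A^p(Z)$ that vanish outside balls with radii tending to $0$ and satisfy
\[
\|Dh_j\|_\infty\ge c_0\quad\text{and}\quad\omega(h_j)\le\delta.
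\]
If $\dot A^p(Z)=\dot K^p(Z)$, then we can also achieve
\[
\limsup_{n\to\infty}\cE_n(h_j)^{1/p}\le\delta\quad\text{and}\quad\sup_j\|h_j\|_K<\infty.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ be small, $N$ large, and $\Lambda=8^{N+1}$. Implicit constants in this proof do not depend on $\eps$ or $N$. By Lemmas~\ref{lem:small} and~\ref{lem:good}, there are balls of arbitrarily high level that are $(\eps,\Lambda,n)$-bad for some $n$. Let $B_0\in V_m$ be one of them. Keeping $n$ fixed, we may assume that $m$ is the highest level on which an $(\eps,\Lambda,n)$-bad ball occurs. Let $f$ be as in the definition of a bad ball. We construct one function $h$ from $f$; the sequence $h_j$ is obtained by letting $m\to\infty$.

Put $l=n+3$. For $B\in V_l$ let $\phi_B$ be a cut-off function for $\frac12B$ with $\|\phi_B\|_A\lesssim1$. Define
\[
\psi_B=\phi_B\Big/\max\Big\{1,\sum_{B'\in V_l,\ B'\cap B\ne\emptyset}\phi_{B'}\Big\}.
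\]
These functions form a partition of unity, $\psi_B$ vanishes outside $B$, and $\|\psi_B\|_A\lesssim1$. Let $\eta$ be a logarithmic cut-off for $2B_0$ with parameter $N$, and put
\[
\tilde f=\sum_{B\in V_l}f_B\psi_B,\qquad h=\eta\tilde f.
\]
Then $0\le h\le1$, and $h$ vanishes outside $U=2\cdot8^NB_0$.

For $B\in V_l$ let $a_B=\max\{Df(\hat B):B\subset\hat B\in V_n\}$. Then
\begin{equation}\label{eq:aB}
\sum_{B\in V_l,\ B\cap\Lambda B_0\ne\emptyset}a_B^p\lesssim\cE_n(f;\Lambda B_0)<\eps.
\end{equation}
Since $|f-\tilde f|\le\sum_B\psi_B|f-f_B|$, every ball $B'$ satisfies
\begin{equation}\label{eq:close}
\int_{B'}|f-\tilde f|\,d\mu\lesssim\sum_{B\in V_l,\ B\cap B'\ne\emptyset}|B|\,a_B.
\end{equation}
In particular, the mean of $|f-h|$ over $2B_0$ is $\lesssim\eps^{1/p}$. As $\osc(f,2B_0)\gtrsim1$, we get $\osc(h,2B_0)\gtrsim1$ for small $\eps$. By \eqref{eq:sub}, $\|Dh\|_\infty\ge c_0$ for some $c_0>0$ depending only on $Z$.

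Now let $B'\in V_k$ with $k\ge l$. The boundedly many balls $B\in V_l$ that meet $B'$ lie in a single ball $\hat B\in V_n$. On $B'$ we have $\tilde f-f_{\hat B}=\sum_B(f_B-f_{\hat B})\psi_B$, and $|f_B-f_{\hat B}|\lesssim a_B$ for these $B$. Moreover, $Dh(B')=0$ unless $B'$ meets $U$, and in that case all these balls $B$ meet $\Lambda B_0$. Thus
\begin{equation}\label{eq:Dh}
Dh(B')\lesssim D\eta(B')+\sum_{B\in V_l,\ B\cap\Lambda B_0\ne\emptyset}a_B\,D\psi_B(B'),
\end{equation}
and the sum has boundedly many non-zero terms. By \eqref{eq:overlap}, \eqref{eq:aB}, and Lemma~\ref{lem:logcut}, we obtain $\omega(h)^p\lesssim N^{1-p}+\eps$. This gives the first assertion.

Suppose now that $\dot A^p(Z)=\dot K^p(Z)$. Then the cut-off functions are also bounded in $\dot K^p(Z)$, and \eqref{eq:Dh} gives
\[
\cE_k(h)\lesssim N^{1-p}+\eps\quad\text{for } k\ge l.
\]
It remains to bound $\cE_k(h)$ for $k<l$ in terms of $\eps$ and $N$ only. If $B'\in V_n$ meets $U$, then $B'\subset\Lambda B_0$, and \eqref{eq:close} shows that
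\[
Dh(B')\lesssim D\eta(B')+Df(B')+\sum_{B\in V_l,\ B\cap B'\ne\emptyset}a_B.
\]
Hence $\cE_n(h)\lesssim1$. By \eqref{eq:shift} the same is true on the levels between $n$ and $l$. For $m<k\le n$, the maximality of $m$ and Lemma~\ref{lem:good} give $\cE_k(h)\le C(\eps,\Lambda)\cE_n(h)$. Finally, if $k\le m$, then $\lesssim\Lambda^Q$ balls of $V_k$ meet $U$, and $Dh\le1$. So $\cE_k(h)\lesssim\Lambda^Q$.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $\dot A^p(Z)$ has cut-offs and that \textup{(P)} fails. Then $A^p(Z)$ has a subspace isomorphic to $\ell^\infty$, and $\dot A^p(Z)$ is different from both $\dot M^{Q/p,p}(Z)$ and $\dot K^p(Z)$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:bumps} with $\delta\to0$, and the compactness of $Z$. We obtain functions $h_j$ with values in $[0,1]$ whose supports shrink to a point $x_0$, and for which $\|Dh_j\|_\infty\ge c_0$ and $\omega(h_j)\to0$. Lemmas~\ref{lem:sums} and~\ref{lem:linfty} give a copy of $\ell^\infty$.

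Let $g$ and $F_i$ be as in Lemma~\ref{lem:linfty}. The supports of the functions $g_i$ also shrink to $x_0$, and every ball in $F_i$ meets the support of $g_i$. Since the sets $F_i$ are disjoint, the radii of their members tend to $0$. So the union $U_i$ of the balls in $F_i$ satisfies $|U_i|\to0$. If $g$ were in $\dot M^{Q/p,p}(Z)$, then Lemma~\ref{lem:haj} would give
\[
7/8\le\|Dg\,\chi_{F_i}\|_{p,\infty}\lesssim\|G_V\chi_{U_i}\|_{L^p}\to0.
\]
Hence $g\in\dot A^p(Z)\setminus\dot M^{Q/p,p}(Z)$.

Finally, assume that $\dot A^p(Z)=\dot K^p(Z)$, so that $\|f\|_A\le C_1\|f\|_K$ for some $C_1$. Fix $0<\delta<c_0/(12C_1)$, and take $h_j$ from Lemma~\ref{lem:bumps} for this $\delta$. We may again assume that the supports shrink to a point $x_0$.

Replace $h_j$ by $h_j(1-\eta_j)$, where $\eta_j$ is a logarithmic cut-off, with a fixed large parameter, for a sufficiently small ball centered at $x_0$. By Lemma~\ref{lem:logcut} we can arrange that the new functions satisfy
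\[
\|Dh_j\|_\infty\ge c_0/2,\qquad\limsup_{n\to\infty}\cE_n(h_j)^{1/p}\le2\delta,\qquad\|h_j\|_K\le L
\]
for some $L$ independent of $j$. Each of them vanishes near $x_0$. So we can pass to a subsequence with pairwise disjoint compact supports for which the conclusion of Lemma~\ref{lem:sums} holds.

Since $Dh_j\to0$ pointwise, we can choose a further subsequence and integers $0=k_0<k_1<\dots$ with the following properties. For $n\ge k_j$, we have $\cE_n(h_j)^{1/p}\le3\delta$, and no ball in $V_n$ meets the supports of two of the functions $h_1,\dots,h_j$. For $n<k_j$, we have $\cE_n(h_{j+1})^{1/p}\le2^{-j}$.

Let $H=h_1+\dots+h_t$ and $k_{j-1}\le n<k_j$. Estimating separately the terms with index less than $j$, equal to $j$, and greater than $j$, we find
\[
\cE_n(H)^{1/p}\le3\delta t^{1/p}+L+1.
\]
Consequently,
\[
\tfrac14c_0t^{1/p}\le\|H\|_A\le C_1(3\delta t^{1/p}+L+1).
\]
This is false for large $t$.
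\end{proof}

\section{Combinatorial modulus}\label{s:mod}

For $E,F\subset Z$, let $\Mod_p(E,F;n)$ be the infimum of $\sum_{B\in V_n}\rho(B)^p$ over all \emph{admissible} $\rho\colon V_n\to[0,\infty)$. These are the functions with $\sum_{B\cap\gamma\ne\emptyset}\rho(B)\ge1$ for every curve $\gamma$ joining $E$ and $F$. The modulus of any other curve family is defined in the same way. We use the definition of \cite{BK} in the revised form of \cite{Cl}, where the upper bound is imposed on annuli.

\begin{definition}
The space $Z$ has the \emph{combinatorial $p$-Loewner property} if the following two conditions hold.
\begin{itemize}
\item[(L1)] For every $t>0$ there is $c(t)>0$ such that $\Mod_p(E,F;n)\ge c(t)$ whenever $E,F$ are disjoint continua for which $\ell=\min\{\diam E,\diam F\}$ satisfies $2^{-n}\le\ell$ and $\dist(E,F)\le t\ell$.
\item[(L2)] As $L\to\infty$, we have $\Mod_p(\overline B(x,r),Z\setminus B(x,Lr);n)\to0$ uniformly in $x$, $r$, and $n$ with $2^{-n}\le r$.
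\end{itemize}
\end{definition}

Upper bounds for thin annuli follow from (L2) by a covering argument.

The next proposition is essentially known. It rests on arguments of Heinonen and Koskela \cite{HeK} and of Bonk and Kleiner \cite{BoK}, which were adapted to discrete energies in \cite[Sections~3 and~4]{MS}. We include a proof of the exact form that we need.

\begin{proposition}\label{prop:clp}
The space $Z$ has the combinatorial $p$-Loewner property if and only if it satisfies \textup{(P)} and $\dot K^p(Z)$ has cut-offs.
\end{proposition}

\begin{lemma}\label{lem:pot}
Suppose that $Z$ satisfies \textup{(P)}.
\begin{itemize}
\item[(i)] Any two points $x,y$ are joined by a curve of diameter $\lesssim d(x,y)$.
\item[(ii)] If $\dist(E,F)\ge2^{1-n}$, then there is a measurable $u\colon Z\to[0,1]$ that equals $0$ on the open $2^{-n}$-neighborhood of $E$, equals $1$ on that of $F$, and satisfies $\cE_n(u)\lesssim\Mod_p(E,F;n)$.
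\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B=B(x,2d(x,y))$, and let $Y$ be the closure of $2\Lambda B$. Suppose that $x$ and $y$ lie in different components of $Y$. Then $Y$ is a disjoint union of compact sets $Y_0\ni x$ and $Y_1\ni y$. The function $f=\chi_{Y_1}$ has $\osc(f,B)>0$, while $\cE_n(f;\Lambda B)=0$ for large $n$. This contradicts (P). So $x$ and $y$ lie in a continuum of diameter $\lesssim d(x,y)$. It follows that $Z$ is locally connected, and hence that its connected open subsets are path connected. Thus $x$ and $y$ are joined by a curve in $3\Lambda B$.

(ii) Let $\rho$ be an optimal admissible function. Let $\rho'(B)$ be the sum of $\rho(B')$ over all $B'\in V_n$ that meet $C_2B$, where $C_2$ is a large constant. Denote the two neighborhoods by $E^+$ and $F^+$, and set $u=0$ on $E^+$. For $y\notin E^+$, consider all chains $B_0,\dots,B_j$ in $V_n$ in which consecutive balls intersect, $B_0$ meets $E^+$, and $y\in B_j$. Let $u(y)$ be the minimum of $1$ and of the sums $\sum_i\rho'(B_i)$ over these chains.

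The values of $u$ on a ball $B\in V_n$ differ by at most $\rho'(B)$. Hence $\cE_n(u)\le\sum\rho'(B)^p\lesssim\sum\rho(B)^p$. If $y\in F^+$, then by (i) every such chain gives a curve from $E$ to $F$ in $\bigcup_iC_2B_i$. So $u(y)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clp}]
Assume (L1) and (L2). We first prove (P). By Lemma~\ref{lem:small} and \eqref{eq:shift} it suffices to consider $B\in V_m$ with $m\ge1$ and $n\ge m+3$. Fix $f\in L^1(Z)$ and a large constant $\Lambda$. For $m\le k\le n-3$ put
\[
e_k(x)=\cE_n(f;B(x,\Lambda2^{-k}))^{1/p}.
\]

Let $E,F\subset\overline B(x,2^{2-k})$ be continua of diameter at least $2^{-k-3}$. We claim that they are joined by a curve on which the values of $f^{(n)}$ differ by $\lesssim e_k(x)$. If they intersect, take a constant curve. Otherwise, by (L1), (L2), and the subadditivity of modulus, the curves that join them within $B(x,\Lambda2^{-k})$ have modulus $\gtrsim1$, provided $\Lambda$ is large. So one of these curves $\gamma$ satisfies $\sum_{B'\in V_n,\,B'\cap\gamma\ne\emptyset}Df(B')\lesssim e_k(x)$. The claim follows from \eqref{eq:curve}.

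Next we find, for each $x$ and $k$, a continuum $\gamma_k(x)\subset\overline B(x,2^{-k})$ of diameter at least $2^{-k-2}$ on which the values of $f^{(n)}$ differ by $\lesssim e_k(x)$. Since $Z$ is a continuum, the component $C(y)$ of $y$ in $\overline B(y,2^{-k-2})$ has diameter at least $2^{-k-2}$ for every $y$. For $k=n-3$ we take $\gamma_k(x)=C(x)$, which meets boundedly many balls of $V_n$. For $k<n-3$ we choose $y$ with $d(x,y)=2^{-k}$ and apply the claim to $C(x)$ and $C(y)$. We let $\gamma_k(x)$ be the part of the resulting curve up to its first point at distance $3\cdot2^{-k-2}$ from $x$.

For $x\in B$, apply the claim to consecutive members of the sequence $\gamma_m(z_B),\gamma_m(x),\gamma_{m+1}(x),\dots,\gamma_{n-3}(x)$. If $c$ is a fixed value of $f^{(n)}$ on $\gamma_m(z_B)$, we obtain
\[
|f^{(n)}(x)-c|\lesssim e_m(z_B)+\sum_{k=m}^{n-3}e_k(x).
\]
By Fubini's theorem, the mean of $e_k^p$ over $B$ is $\lesssim2^{-(k-m)Q}\cE_n(f;2\Lambda B)$. Averaging over $B$ and using \eqref{eq:approx}, we get $Df(B)^p\lesssim\cE_n(f;2\Lambda B)$. This is (P).

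To construct cut-offs, fix a large $L$. For each ball $B$ and all large $n$, condition (L2) and Lemma~\ref{lem:pot} give $u_n\colon Z\to[0,1]$ with $u_n=1$ on $B$, $u_n=0$ outside $LB$, and $\cE_n(u_n)\lesssim1$. By \eqref{eq:mono}, $\cE_k(u_n)\lesssim1$ for $k\le n$. Let $u$ be a weak limit point of $u_n$ in $L^2(Z)$. Each $\cE_k$ is convex and continuous on $L^2(Z)$, and so it is weakly lower semicontinuous. Hence $\|u\|_K\lesssim1$. As noted in Section~\ref{s:osc}, this is enough.

Conversely, assume (P) and that $\dot K^p(Z)$ has cut-offs. Let $2^{-n}\le r$, and let $\eta$ be a logarithmic cut-off for $B(x,2r)$ with parameter $N$. Then $\eta^{(n)}=1$ on $\overline B(x,r)$ and $\eta^{(n)}=0$ outside $B(x,8^{N+1}r)$. By \eqref{eq:curve}, a constant multiple of $D\eta$ is admissible for these sets. Lemma~\ref{lem:logcut} now gives (L2).

Let $E,F,\ell,t$ be as in (L1). If $\dist(E,F)<2^{1-n}$, then by Lemma~\ref{lem:pot}~(i) some curve from $E$ to $F$ meets boundedly many balls of $V_n$. So the modulus is $\gtrsim1$. Otherwise take $u$ as in Lemma~\ref{lem:pot}~(ii). Then $u^{(n)}=0$ on $E$ and $u^{(n)}=1$ on $F$, and we must bound $\cE_n(u)$ from below.

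Choose $x_0\in E$ and $y_0\in F$ with $d(x_0,y_0)\le t\ell$. Put $E'=E\cap\overline B(x_0,\ell/2)$ and $F'=F\cap\overline B(y_0,\ell/2)$, and let $2^{-m}\le\ell<2^{1-m}$. Suppose that $|u^{(m)}-u^{(n)}|<1/3$ at some $x\in E'$ and at some $y\in F'$. Then \eqref{eq:sub} and (P) give
\[
1/3\le|u^{(m)}(x)-u^{(m)}(y)|\le C(t)\,\cE_n(u)^{1/p},
\]
as required. So by symmetry we may assume that for every $x\in E'$,
\[
1/3\le|u^{(m)}(x)-u^{(n)}(x)|\lesssim\sum_{k=m}^{n-1}\cE_n(u;B(x,\Lambda2^{-k}))^{1/p}.
\]
Then for each $x\in E'$ there is $k=k(x)\in[m,n)$ with $\cE_n(u;B(x,\Lambda2^{-k}))\gtrsim2^{m-k}$. Select disjoint balls $B(x_i,(\Lambda+4)2^{-k(x_i)})$ whose $5$-fold enlargements cover $E'$. The function $d(x_0,\cdot)$ maps $E'$ onto $[0,\ell/2]$, so $\sum_i2^{-k(x_i)}\gtrsim\ell$. Therefore $\cE_n(u)\gtrsim\sum_i2^{m-k(x_i)}\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
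Part (a) follows from Propositions~\ref{prop:clp} and~\ref{prop:suff}. In the situation of (b), condition (P) fails. Indeed, otherwise $\dot K^p(Z)$ would have cut-offs by Proposition~\ref{prop:suff}, and Proposition~\ref{prop:clp} would give the combinatorial $p$-Loewner property. Now apply Proposition~\ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
By Theorem~\ref{thm:p} it suffices to show that $\dot A^p(Z)$ has cut-offs if it separates points. Let $\eps=1/(8L_0)$. Using truncation, finite minima, and compactness, we find $\eps'>0$ and finitely many functions $g_i\colon Z\to[0,1]$ in $\dot A^p(Z)$ with the following property: for each $y\in Z$, some $g_i$ equals $1$ on $B(y,\eps')$ and vanishes outside $B(y,2\eps)$.

Given $B(z,r)$ with $r\le1$, let $\Phi$ be an $L_0$-bi-Lipschitz embedding of $(B(z,r),d/r)$ into $Z$. Choose $g_i$ for $y=\Phi(z)$. Put $\phi=g_i\circ\Phi$ on $B(z,r)$ and $\phi=0$ elsewhere. Then $\phi=1$ on $B(z,\eps'r/L_0)$ and $\phi=0$ outside $B(z,r/4)$.

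Let $B\in V$ meet $B(z,r/4)$. If $r_B\le r/4$, then $B\subset B(z,r)$, and $\Phi(B)$ lies in a ball $\hat B\in V$ of radius $\simeq r_B/r$. As $\mu$ is comparable to Hausdorff measure, $\Phi$ multiplies measures by a factor $\simeq r^{-Q}$. So $D\phi(B)\lesssim Dg_i(\hat B)$, and each $\hat B$ occurs boundedly often. If $r_B>r/4$, then $D\phi(B)\lesssim(r/r_B)^Q$, and there are boundedly many such $B$ on each level. Hence $\|\phi\|_A\lesssim1$.
\end{proof}

\section{Sobolev spaces}\label{s:sob}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Let $p=Q$, and recall that $\dot A^Q(Z)$ has cut-offs. By \cite[Theorem~1.4]{BS}, (i) implies (ii). Each of (iv) and (v) implies (vi). By Proposition~\ref{prop:nec}, each of (ii), (iii), and (vi) implies (P). By Proposition~\ref{prop:suff}, (P) implies (iii), (iv), and (v). So it remains to derive (i) from (P).

Let $f$ be Lipschitz, and put
\[
L_n(x)=2^{n-2}\sup\{|f(y)-f(x)|:\ d(x,y)<2^{2-n}\}.
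\]
These functions are uniformly bounded, and $\limsup_nL_n\le\Lip f$. For $x\in B'\in V_n$ we have $Df(B')^Q\lesssim|B'|L_n(x)^Q$. So for every ball $B$, condition (P) and Fatou's lemma give
\[
\osc(f,B)^Q\lesssim\limsup_{n\to\infty}\int_{2\Lambda B}L_n^Q\,d\mu\le\int_{2\Lambda B}(\Lip f)^Q\,d\mu.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:disc}
Theorem~\ref{thm:Q} remains true for disconnected $Z$ if (i) is replaced by the condition that $Z$ has finitely many components, each of which supports a $Q$-Poincar\'e inequality. Indeed, connectedness enters Proposition~\ref{prop:nec} only through Lemma~\ref{lem:small}. So each of (ii)--(vi) implies the inequality in (P) for all small balls. By the proof of Lemma~\ref{lem:pot}~(i), nearby points then lie in the same component. Thus there are finitely many components, and they are open and Ahlfors regular. For such $Z$, a function belongs to one of the three function spaces exactly when its restrictions to the components do. Now apply the theorem to each component.
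\end{remark}

The proof of the next lemma uses a chaining argument similar to one in \cite{KM}.

\begin{lemma}\label{lem:qc}
If $Z$ is quasiconvex and $1<p<Q$, then $\omega(f)=0$ for every $f\in\dot M^{Q/p,p}(Z)$.
\end{lemma}

\begin{proof}
Let $\alpha=Q/p>1$, and let $G\in L^p(Z)$ satisfy \eqref{eq:haj} outside a null set $Z_0$. Almost every $x$ has $MG(x)<\infty$, and for some $L\in\N$ it belongs to $Y=\{G\le L\}\setminus Z_0$ and is a density point of $Y$. Fix such a point $x$ and $l\in\N$.

Let $r$ be small and $y\in B(x,r)\setminus Z_0$. Join $x$ to $y$ by a curve of length $\lesssim r$, and divide it into $l$ equal parts. Since $x$ is a density point, each division point is within distance $r/l$ of $Y$. So there are points $y_0=x,y_1,\dots,y_l$ in $Y$ with $d(y_{i-1},y_i)\lesssim r/l$ and $d(y_l,y)\le r/l$. By \eqref{eq:haj},
\[
|f(y)-f(x)|\lesssim(r/l)^\alpha(lL+G(y)).
\]
It follows that
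\[
\limsup_{r\to0}r^{-\alpha}\osc(f,B(x,r))\lesssim Ll^{1-\alpha}+l^{-\alpha}MG(x).
\]
As $l$ is arbitrary, the left side is $0$. In the notation of Lemma~\ref{lem:haj}, this means that $G_{F_m}\to0$ almost everywhere, where $F_m=\bigcup_{k\ge m}V_k$. That lemma and dominated convergence give $\omega(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haj}]
Both conditions are sufficient, by \cite[Proposition~5.3 and Theorem~1.4]{BS}. For the converse, assume that $\dot A^p(Z)=\dot M^{Q/p,p}(Z)$. If $p=Q$, apply Theorem~\ref{thm:Q}. If $p>Q$, then Lipschitz functions satisfy $\cE_n(f)\lesssim2^{n(Q-p)}\to0$, and so (P) fails. This contradicts Proposition~\ref{prop:nec}.

Let $p<Q$. By Lemma~\ref{lem:qc}, $\omega$ vanishes on $\dot A^p(Z)$. Suppose that this space contains a non-constant function $f$. We first show that it is infinite-dimensional.

If the essential range of $f$ were finite, then a truncation of $f$ would be a non-constant characteristic function $g\in\dot A^p(Z)$. For such a function $Dg(B)=2g_B(1-g_B)$, and this tends to $0$ as the level of $B$ grows. By \eqref{eq:avg}, for large $n$ each ball $\frac12B$, $B\in V_n$, would lie in $\{g^{(n)}<1/4\}$ or in $\{g^{(n)}>3/4\}$. Since $Z$ is connected, one of these sets would be empty. This contradicts $g^{(n)}\to g$. So the essential range of $f$ is infinite, and the Lipschitz functions of $f$ span an infinite-dimensional subspace of $\dot A^p(Z)$.

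We can therefore choose $h_j$ with $\|h_j\|_A=1$ and $(h_j)_B=0$ for all $B\in V_j$. Then
\[
\|h_j\|_{L^1}\le\sum_{B\in V_j}|B|\,Dh_j(B)\lesssim2^{-jQ}(\#V_j)^{1-1/p}\to0.
\]
If $\liminf\|Dh_j\|_\infty=0$, apply Lemma~\ref{lem:linfty} to a subsequence. Otherwise apply Lemma~\ref{lem:sums} first. In both cases we obtain $g\in\dot A^p(Z)$ with $\omega(g)>0$, a contradiction.
\end{proof}

We end by describing the other exponents on a combinatorially Loewner space. This extends \cite[Proposition~5.5]{BS}.

\begin{proposition}
Suppose that $Z$ has the combinatorial $p$-Loewner property. Then $A^q(Z)=\{0\}$ for $1<q<p$, while $A^q(Z)$ has a subspace isomorphic to $\ell^\infty$ for $q>p$.
\end{proposition}

\begin{proof}
If $q<p$ and $f\in\dot A^q(Z)$, then $Df\in\ell^p(V)$. So $\cE_n(f)\to0$, and $f$ is constant by \eqref{eq:mono}. If $q>p$, then the cut-off functions of $\dot A^p(Z)$ are bounded in $\dot A^q(Z)$ and satisfy $D\phi\in\ell^q(V)$. Some of them are non-constant, so \eqref{eq:mono} and hence (P) fail for the exponent $q$. Apply Proposition~\ref{prop:nec}.
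\end{proof}

\end{document}
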